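\documentclass[leqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\def\s{\mathbb{S}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\A{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}[section]

\numberwithin{equation}{section}

\begin{document}

\title[Rigidity of self-shrinkers]{Rigidity of self-shrinkers:\\ the Clifford torus and its higher dimensional analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C42, 53E10; Secondary 53D12}

\keywords{Self-shrinkers, Lagrangian submanifolds, Clifford torus, pinching theorems.}


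\begin{abstract}
We classify, in any codimension, the complete self-shrinking surfaces and the properly immersed three-dimensional self-shrinkers whose mean curvature vector has constant length. We prove sharp pinching theorems for compact Lagrangian self-shrinkers of every dimension. We also show that a compact embedded Lagrangian self-shrinker in $\C^2$ with a continuous unitary symmetry is the Clifford torus.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi:M^n\rightarrow\R^m$ be an immersion of a connected manifold without boundary, with second fundamental form $\sigma$ and mean curvature vector $H=\tr\sigma$. One calls $\phi$ a {\em self-shrinker} when
\begin{equation}\label{self}
H=-\phi^\bot .
\end{equation}
Such immersions move by homotheties under the mean curvature flow and model its type I singularities \cite{Hu90}. They are too numerous to be listed, so one looks for conditions that single out the simplest ones. Two families will play that role here.

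\begin{example}\label{cyl}
If $\psi:N^k\rightarrow\s^{q-1}(\sqrt k)\subset\R^q$ is a minimal immersion, then
\[
N\times\R^{n-k}\rightarrow\R^q\times\R^{n-k},\qquad (p,\xi)\mapsto(\psi(p),\xi),
\]
is a self-shrinker with $|H|^2\equiv k$. We call it, and any rotation of it, a {\em cylinder over} $N$. For $k=0$ we mean a linear subspace.
\end{example}

\begin{example}\label{An}
For $n\geq2$, the embedded submanifold
\[
\A_n=\{\sqrt n\,e^{it}x:\ t\in\R,\ x\in\s^{n-1}\subset\R^n\}\subset\C^n
\]
is a compact Lagrangian self-shrinker \cite{An06}. Its Ricci curvature is non-negative, and
\[
|H|^2\equiv n,\qquad |\sigma|^2\equiv3-\frac2n,\qquad \max_{|v|=1}|\sigma(v,v)|^2=\frac2n .
\]
Up to a unitary transformation, $\A_2$ is the Clifford torus $\s^1\times\s^1$.
\end{example}

Castro and Lerma \cite{CL14} showed that a compact Lagrangian self-shrinker in $\C^2$ is the Clifford torus in each of the following situations:
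\begin{enumerate}[(I)]
\item $|H|^2$ is constant, or $|H|^2\leq2$, or $|H|^2\geq2$;
\item it is orientable, $|\sigma|^2\leq2$, and its Gauss curvature does not change sign;
\item it is embedded and Hamiltonian stationary.
\end{enumerate}
We improve all three statements, together with their later refinements.

On a compact surface, either inequality in (I) forces $|H|^2\equiv2$ (see (\ref{lap})), so (I) is a statement about constant $|H|$. It was extended to complete Lagrangian surfaces in $\C^2$ by Li, Wang and Wei \cite{LWW24} under a bound on $|\sigma|^2$, and recently by Li, Wei and Xing \cite{LWX26} without that bound. For Lagrangian surfaces with constant $|\sigma|^2$, see \cite{LiWa17} and \cite{CHW18}. In arbitrary codimension, Smoczyk's classification \cite{Sm05} assumes that $H/|H|$ is parallel in the normal bundle. Our first result needs no Lagrangian condition, no curvature bound and no hypothesis on the direction of $H$.

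\begin{theorem}\label{ThH}
Let $\phi:M^n\rightarrow\R^m$ be a complete self-shrinker with $|H|^2$ equal to a constant $k$. Then $k\in\{0,1,\dots,n\}$, and $N=\{\phi^\top=0\}$ is a connected $k$-dimensional minimal submanifold of $M$. Moreover, $\phi$ is a cylinder over $N$ in each of these cases:
\begin{enumerate}[\rm(i)]
\item $N$ is totally geodesic in $M$, which is automatic if $k\in\{0,1,n\}$;
\item $k=n-1$ and $\phi$ is proper.
\end{enumerate}
\end{theorem}

In dimensions two and three these cases cover every value of $k$.

\begin{corollary}\label{CorH}
Let $\phi:M^n\rightarrow\R^m$ be a complete self-shrinker with constant $|H|$.
\begin{enumerate}[\rm(i)]
\item If $n=2$, its image is a plane, a cylinder $\s^1\times\R$, or a minimal surface of $\s^{m-1}(\sqrt2)$.
\item If $n=3$ and $\phi$ is proper, its image is $\R^3$, $\s^1\times\R^2$, a cylinder over a compact minimal surface of $\s^{m-2}(\sqrt2)$, or a compact minimal submanifold of $\s^{m-1}(\sqrt3)$.
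\end{enumerate}
If $\phi$ is Lagrangian, the minimal surfaces in {\rm(i)} and {\rm(ii)} are Clifford tori.
\end{corollary}

The Lagrangian case of (i) is the theorem of \cite{LWX26} mentioned above.

We turn to (II). Castro and Lerma conjectured that the sign condition is unnecessary, and Li and Wang \cite{LiWa17} proved this. In higher dimension, \cite[Corollary A]{CL14} excludes compact self-shrinkers $M^n\subset\R^{2n}$, $n\geq3$, with $|\sigma|^2\leq\frac{3n-4}{2n-3}$, provided $|H|^2-n$ does not change sign. We know of no earlier pinching theorem that characterizes a compact Lagrangian self-shrinker of dimension $n\geq3$. The next result does so in every dimension.

\begin{theorem}\label{ThS}
Let $\phi:M^n\rightarrow\C^n$, $n\geq2$, be a compact Lagrangian self-shrinker, orientable or not. Suppose that one of the following holds on $M$:
\begin{enumerate}[\rm(i)]
\item $\displaystyle|\sigma|^2+\frac{n-2}{n^2}\,|H|^2\leq\frac{4(n-1)}n$;
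\item $\displaystyle|\sigma|^2\leq3-\frac2n$, and the Ricci tensor is nowhere positive definite;
\item $\displaystyle|\sigma(v,v)|^2\leq\frac2n$ for all unit tangent vectors $v$.
\end{enumerate}
Then, up to a unitary transformation, $\phi$ is a covering of $\A_n$. The Ricci condition in {\rm(ii)} holds whenever $\Ric\geq0$ or the scalar curvature is non-positive.
\end{theorem}

All three bounds are attained by $\A_n$, so none can be lowered. For $n=2$, condition (i) reads $|\sigma|^2\leq2$ and gives the theorem of Li and Wang. Condition (ii) is the $n$-dimensional form of (II). With a hypothesis on $|\sigma|^2$ alone we come within $1/(4n)$ of the value of $\A_n$.

\begin{corollary}\label{CorS}
Every compact Lagrangian self-shrinker in $\C^n$, $n\geq2$, satisfies
\[
\max|\sigma|^2\ \geq\ c_n:=2\sqrt{(n-1)(n+2)}-2(n-1)\ >\ 3-\frac2n-\frac1{4n}.
\]
In particular, if $|\sigma|^2\leq2$, then $n=2$ and the image is the Clifford torus.
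\end{corollary}

Finally, consider (III). The compact Hamiltonian stationary Lagrangian self-shrinkers in $\C^2$ are the Lee--Wang examples \cite{CL10,LW10}, each of which is invariant under a circle in $U(2)$. This symmetry alone is enough.

\begin{theorem}\label{ThE}
Let $M\subset\C^2$ be a compact embedded Lagrangian self-shrinker invariant under a non-trivial one-parameter subgroup of $U(2)$. Then $M$ is the Clifford torus, up to a unitary transformation.
\end{theorem}

Such a subgroup leads to a circle action with two integer weights. The weights $(1,0)$ and $(1,-1)$ were treated by Abresch and Langer \cite{AL86} and by Anciaux \cite{An06}. For distinct positive weights, Chen \cite{Ch26} has recently constructed infinitely many invariant tori and observed that they have self-intersections. We give a period estimate that applies to all weights, of either sign. J.~Lee \cite{Le20} obtained the same conclusion from a reflection symmetry, and Luo, Ma and Yin \cite{LMY26} settled the analogous problem for minimal Lagrangian tori in $\C P^2$ with no symmetry assumption.

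Three questions are not answered here. We do not know whether the conclusion of Theorem \ref{ThH} holds for every $k$, nor whether Theorem \ref{ThE} holds without symmetry. We also expect, but do not prove, that {\em $|\sigma|^2\leq3-2/n$ alone characterizes $\A_n$ among compact Lagrangian self-shrinkers}.

\section{Preliminaries}

Let $\phi:M^n\rightarrow\R^m$ be a self-shrinker. Locally it is the graph of a solution of an analytic elliptic system, so $M$ and $\phi$ are real analytic. Put
\[
f=\tfrac12|\phi|^2,\qquad T=\phi^\top=\nabla f,\qquad P=\nabla T,\qquad B=\sigma(T,\cdot).
\]
Differentiating $\phi=T-H$ gives, with $A_H$ the shape operator in the direction $H$,
\begin{equation}\label{basic}
P=I-A_H,\qquad \nabla^\bot H=B.
\end{equation}
Consequently
\begin{equation}\label{lap}
\triangle f=\tr P=n-|H|^2,\qquad |\phi|^2=|T|^2+|H|^2,\qquad \triangle\phi=T-\phi .
\end{equation}

Suppose now that $\phi:M^n\rightarrow\C^n$ is Lagrangian, and let $J$ be the complex structure. The form $C(u,v,w)=\langle\sigma(u,v),Jw\rangle$ is symmetric and $|C|=|\sigma|$. Its trace is $V=-JH$, which is the gradient of the multivalued Lagrangian angle $\beta$. From (\ref{self}), (\ref{basic}) and the Gauss equation,
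\begin{gather}
d\beta=\langle J\phi,d\phi\rangle,\qquad \langle A_Hu,v\rangle=C(V,u,v),\qquad \langle\nabla_uV,v\rangle=C(T,u,v),\label{lag}\\
\Ric(v,v)=C(V,v,v)-|C(v,\cdot,\cdot)|^2 .\label{ric}
\end{gather}
In particular $\triangle\beta=\langle T,\nabla\beta\rangle$. If $M$ is compact, $\beta$ cannot be a single-valued real function, for the maximum principle would then give $H\equiv0$. Hence $b_1(M)>0$. This argument is due to Smoczyk (see \cite[Theorem 2.1]{CL14}).

\begin{lemma}\label{sph}
Let $\phi:M^n\rightarrow\C^n$, $n\geq2$, be a complete Lagrangian self-shrinker with $|\phi|$ constant. Let $C_0$ be the restriction of $C$ to $V^\bot$. Then
\[
|H|^2=n,\qquad A_H=I,\qquad |\sigma|^2=3-\frac2n+|C_0|^2 .
\]
If $C_0\equiv0$, which is always so when $n=2$, then $\phi$ is a covering of $\A_n$ up to a unitary transformation.
\end{lemma}

\begin{proof}
As $T=0$, we have $A_H=I$ and $|H|^2=n$, and the field $V=J\phi$ is parallel. For $e_1=V/\sqrt n$ we get $C(e_1,\cdot,\cdot)=\langle\cdot,\cdot\rangle/\sqrt n$. This gives the formula for $|\sigma|^2$. It also shows that $C_0$ is trace-free, so $C_0=0$ if $n=2$.

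Assume $C_0\equiv0$. The leaves of $V^\bot$ are totally geodesic in $M$, and $\sigma(u,v)=-\langle u,v\rangle\phi/n$ along them. So the leaf through a point $p$ is mapped onto an open part of a great sphere of $\s^{2n-1}(\sqrt n)$. That sphere lies in the span of $\phi(p)$ and $V_p^\bot$, which is a Lagrangian subspace; we may take it to be $\R^n$. The flow of $V$ multiplies $\phi$ by $e^{it}$. Hence a neighbourhood of $p$ is mapped into
\[
\A_n=\Big\{z:\ |z|^2=n,\ \Big|\sum z_j^2\Big|^2=n^2\Big\}.
\]
By analyticity all of $M$ is. Then $\phi:M\rightarrow\A_n$ is a local isometry from a complete manifold, hence a covering.
\end{proof}

\begin{lemma}\label{alg}
Let $C$ be a symmetric trilinear form on $\R^n$, $n\geq2$, with trace $V$. For every unit vector $v$,
\[
n|C|^2+4\,C(V,v,v)\ \geq\ (n+2)\,|C(v,\cdot,\cdot)|^2+2|V|^2 .
\]
\end{lemma}

\begin{proof}
Let $c=C(v,v,v)$, and let $L$, $Q$, $D$ be the restrictions of $C(v,v,\cdot)$, $C(v,\cdot,\cdot)$, $C$ to $v^\bot$. With $d=\tr D$ we have $V=(c+\tr Q)v+L+d$, and
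\[
|C|^2=c^2+3|L|^2+3|Q|^2+|D|^2,\qquad |C(v,\cdot,\cdot)|^2=c^2+2|L|^2+|Q|^2 .
\]
The difference of the two sides of the inequality is therefore
\[
2\big((n-1)|Q|^2-(\tr Q)^2\big)+(n-2)|L|^2+\big(n|D|^2-2|d|^2\big).
\]
The first term is non-negative by the Cauchy--Schwarz inequality. Expanding the squared norm of $D_{ijk}-(\delta_{ij}d_k+\delta_{jk}d_i+\delta_{ki}d_j)/(n+1)$ gives $|D|^2\geq3|d|^2/(n+1)$, so the last term is non-negative too.
\end{proof}

\section{Self-shrinking tori with a circle of symmetries}

Fix coprime integers $a\geq|b|$, $a\geq1$, and let $\s^1$ act on $\C^2$ by $(e^{ia\tau}z_1,e^{ib\tau}z_2)$, with generator $K=i(az_1,bz_2)$. In this section $M\subset\C^2$ is a compact embedded Lagrangian self-shrinker invariant under this action. Reductions of the following kind appear in \cite{An06}, \cite{LW10}, \cite{JLT10} and \cite{Ch26}.

\subsection{The profile curve}

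Let $\mu=a|z_1|^2+b|z_2|^2$. Its Euclidean gradient $-2JK$ is normal to $M$, so $\mu$ is constant on $M$. An orthonormal tangent basis of $M$ is a unitary basis of $\C^2$, and so
\[
0=\triangle\mu=2(a+b)+\langle-2JK,H\rangle=2(a+b)-2\mu .
\]
Thus there is a function $s$ on $M$ with
\[
|z_1|^2=1+bs,\qquad |z_2|^2=1-as .
\]

Where $K\neq0$, the tangent line of $M$ orthogonal to $K$ is Hermitian-orthogonal to $K$. It is therefore spanned by $e^{i\chi}(b\bar z_2,-a\bar z_1)$ for some angle $\chi$. The complex determinant of $K$ and this vector is $-ie^{i\chi}|K|^2$, so $\chi-\beta$ is locally constant. We follow this line field from a point with $z_1z_2\neq0$. By (\ref{lag}), the resulting curve in $M$ satisfies
\begin{equation}\label{ode}
z_1'=b\,e^{i\chi}\bar z_2,\qquad z_2'=-a\,e^{i\chi}\bar z_1,\qquad \chi'=(b-a)\im w,
\end{equation}
where $w=e^{i\chi}\bar z_1\bar z_2$. It can be continued as long as it stays away from $K=0$. From (\ref{ode}),
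\begin{equation}\label{ode2}
s'=2\re w,\qquad w'=i(b-a)(\im w)\,w+b|z_2|^2-a|z_1|^2 .
\end{equation}
Hence $\im w=\varepsilon\,e^{(b-a)s/2}$ for a constant $\varepsilon$. Since $|w|^2=(1+bs)(1-as)$,
\begin{equation}\label{first}
s'^2=4e^{(b-a)s}\big(G(s)-\varepsilon^2\big),\qquad G(s)=g(as)\,g(-bs),\qquad g(t)=(1-t)e^t .
\end{equation}
On the interval $\mathcal I=\{s:1+bs>0,\ 1-as>0\}$,
\begin{equation}\label{logG}
(\log G)'=-s\,\Lambda(s),\qquad \Lambda(s)=\frac{a^2}{1-as}+\frac{b^2}{1+bs}>0 .
\end{equation}
So $G$ increases from $0$ to $G(0)=1$ and then decreases to $0$. In particular $\varepsilon^2\leq1$.

On the set $\{\mu=a+b,\ z_1z_2\neq0\}$ the action is free. The orbit space is the cylinder $\mathcal I\times\R/2\pi\Z$, with coordinates $s$ and $\vartheta=a\arg z_2-b\arg z_1$. Along the curve,
\begin{equation}\label{theta}
\vartheta'=-\Lambda(s)\im w .
\end{equation}

\subsection{The period}

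Let $0<\varepsilon^2<1$. For $x\in(0,1)$, let $s_-(x)<0<s_+(x)$ be the solutions of $G(s)=x$ in $\mathcal I$. By (\ref{ode2})--(\ref{theta}), $s$ oscillates between $s_\pm(\varepsilon^2)$, while $\vartheta'$ is bounded away from zero. Thus $s$ is a periodic function of $\vartheta\in\R$, with least period
\[
\Theta=\int_{s_-(\varepsilon^2)}^{s_+(\varepsilon^2)}\frac{|\varepsilon|\,\Lambda(s)\,ds}{\sqrt{G(s)-\varepsilon^2}} .
\]

\begin{proposition}\label{period}
If $a\geq2$, then $\Theta>2\pi$. If $(a,b)$ is $(1,0)$ or $(1,-1)$, then $\pi<\Theta<2\pi$.
\end{proposition}

\begin{proof}
Substitute $x=G(s)$ on each side of $s=0$ and use (\ref{logG}):
\[
\Theta=\int_{\varepsilon^2}^1\frac{|\varepsilon|\,F(x)\,dx}{x\sqrt{(x-\varepsilon^2)(1-x)}},\qquad
F(x)=\delta\Big(\frac1{s_+}+\frac1{|s_-|}\Big),\qquad \delta=\sqrt{1-x}.
\]
With $F$ replaced by $1$ the integral equals $\pi$. It suffices to show that $F>a$ always, and that $F<2$ for the two special pairs.

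Let $-v<0<u<1$ be the solutions of $g(t)=x$. Since $G(s)\leq g(as)$ on $\mathcal I$, we have $as_+\leq u$ and $a|s_-|\leq v$. So $F>a$ will follow from $\delta/u+\delta/v>1$. Note that
\[
\delta^2=\int_0^ute^t\,dt=\int_0^vte^{-t}\,dt .
\]
If $v\leq1$, this gives $\delta/u+\delta/v\geq(1+e^{-1/2})/\sqrt2>1$. If $v\geq1$, then
\[
(1+2v)e^v>(1+2v)\Big(1+v+\frac{v^2}2+\frac{v^3}6\Big)=(1+v)^3+\frac{v^2(2v+3)(v-1)}6\geq(1+v)^3 .
\]
As $\delta^2=1-(1+v)e^{-v}$, this says that $\delta>v/(1+v)$. Hence $\delta/u+\delta/v>\delta+\delta/v>1$.

For the upper bound we claim that
\begin{equation}\label{gineq}
1-g(t)^2<\frac{9t^2}{(3-t)^2}\qquad\text{for }t<1,\ t\neq0 .
\end{equation}
This is equivalent to $(3-t)^2g(t)^2>(3-4t)(3+2t)$, which is clear unless $-3/2<t<3/4$. On that interval, the logarithm of the quotient of the two sides vanishes at $0$ and has derivative
\[
\frac{4t^3(9-4t)}{(1-t)(3-t)(3-4t)(3+2t)} .
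\]
This has the sign of $t$, which proves (\ref{gineq}). For the two special pairs $G\geq g^2$, so (\ref{gineq}) gives $\delta<3|s_\pm|/(3-s_\pm)$. That is,
\[
\frac1{s_+}<\frac1\delta+\frac13,\qquad \frac1{|s_-|}<\frac1\delta-\frac13 .
\]
Adding these, $F<2$.
\end{proof}

\section{Proof of the results}

{\em Proof of Theorem \ref{ThH}.}

{\em Step 1: the structure of $M$.} This step follows the theory of isoparametric functions \cite{Wa87}, as it was applied to Ricci solitons of constant scalar curvature in \cite{FG16}.

Let $r=|T|$. By (\ref{lap}), $f=(r^2+k)/2$ and $\tr P=n-k$. So $T=\nabla(r^2/2)$, and therefore
\begin{equation}\label{PT}
PT=T,\qquad A_HT=0 .
\end{equation}
Away from $N=\{r=0\}$ we have $|\nabla r|=1$, and the integral curves of $\nabla r$ are geodesics. By completeness, the descending curve from a point $x$ reaches $N$ after length $r(x)$, at $\pi(x)=\exp_x(-T_x)$. Hence $N\neq\emptyset$ and $r$ is the distance to $N$.

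The smooth map $\pi$ is a retraction of $M$ onto $N$. A smooth retract of a connected manifold is a closed connected submanifold, whose tangent space is the image of the differential of the retraction \cite[1.13]{KMS93}. At $p\in N$ we have $d\pi_p=I-P_p$, which is symmetric and idempotent. So $P_p$ is the orthogonal projection onto the normal space $\nu_pN$ of $N$ in $M$. Taking traces, $k=\dim N$ is an integer between $0$ and $n$.

Let $\Xi(x)\in\nu_{\pi(x)}N$ be minus the final velocity of the minimizing geodesic $t\mapsto\exp_x(-tT_x)$, $0\leq t\leq1$. Then $\Xi:M\rightarrow\nu N$ is smooth and $\exp\circ\,\Xi$ is the identity. The image of $\Xi$ is open because the dimensions agree, and closed because it is the fixed set of $\Xi\circ\exp$. So $\exp:\nu N\rightarrow M$ is a diffeomorphism. Along every normal geodesic $\gamma(t)=\exp_p(t\nu)$, $|\nu|=1$, we have $T=t\gamma'$.

If $k=n$, then $N=M$ and $\phi$ is minimal in $\s^{m-1}(\sqrt n)$. From now on $k<n$.

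\vspace{0.1cm}
{\em Step 2: the Riccati equation.} Along $\gamma$ use parallel frames of the tangent and normal bundles of $M$. Take the tangent frame $e_1,\dots,e_n$ orthonormal, with $e_1,\dots,e_k$ tangent to $N$ at $p$. Write $P=\Pi+E(t)$ with $\Pi=P_p$, so that $E(0)=0$ and $\tr E=0$. Differentiating $\nabla_TT=T$ gives $tP'=P-P^2-t^2R$, that is,
\begin{equation}\label{ricc}
tE'=E-\Pi E-E\Pi-E^2-t^2R,
\end{equation}
where, by the Gauss equation,
\[
R_{ij}=\langle\sigma(\gamma',\gamma'),\sigma(e_i,e_j)\rangle-\langle\sigma(\gamma',e_i),\sigma(\gamma',e_j)\rangle .
\]

At first order, (\ref{ricc}) says $\Pi E'(0)+E'(0)\Pi=0$. So $E'(0)$ is supported on $T_pN$. At a zero of $T$ the tensor $\nabla P$ is totally symmetric. For vector fields $X,Y$ tangent to $N$ we have $PY=0$ along $N$, and hence
\[
\langle E'(0)X,Y\rangle=\langle(\nabla_XP)Y,\nu\rangle=-\langle\nabla_XY,\nu\rangle .
\]
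Thus $E'(0)=-S_\nu$, where $S_\nu$ is the shape operator of $N$ in $M$. Since $\tr E=0$, $N$ is minimal in $M$. In particular it is totally geodesic if $k\leq1$.

Now put
\[
\rho=\sum_{i=1}^n|\sigma(\gamma',e_i)|^2,\qquad \eta=\sum_{i>k}\sigma(e_i,e_i),\qquad \kappa=\sum_{i\leq k}E_{ii}=-\tr(\Pi E).
\]
By (\ref{PT}), $\langle\sigma(\gamma',\gamma'),H\rangle=0$. So the full trace of (\ref{ricc}), and its trace over the first $k$ indices, give
\begin{align}
2\kappa&=|E|^2-t^2\rho,\label{tr1}\\
t\kappa'-\kappa&=t^2\langle\sigma(\gamma',\gamma'),\eta\rangle+t^2\sum_{i\leq k}|\sigma(\gamma',e_i)|^2-\sum_{i\leq k}|Ee_i|^2 .\label{tr2}
\end{align}

\vspace{0.1cm}
{\em Step 3: if $N$ is totally geodesic, then $B\equiv0$.} Suppose that $B\not\equiv0$. It is analytic and vanishes on $N$. Let $j+1\geq1$ be the least of its orders of vanishing at points of $N$. Then $\nabla^iB=0$ on $N$ for $i\leq j$. Hence, on $N$, $\nabla^{j+1}B$ is symmetric in its derivative slots, and it vanishes when one of them is tangent to $N$. Since $|B|^2=t^2\rho$, along every normal geodesic we have
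\begin{equation}\label{ord}
\rho=\lambda t^{2j}+O(t^{2j+1}),\qquad \nabla_{e_i}B=O(t^{j+1})\quad(i\leq k).
\end{equation}
Here $\lambda=\lambda(p,\nu)\geq0$, and $\lambda>0$ for some $(p,\nu)$.

It follows that $R=O(t^j)$. We claim that $E=O(t^{j+2})$. We know $E=O(t^2)$, because $S_\nu=0$. If the first non-zero Taylor coefficient $E_l$ had $2\leq l<j+2$, then (\ref{ricc}) would give $(l-1)E_l+\Pi E_l+E_l\Pi=0$. This forces $E_l=0$, and the claim follows.

By (\ref{tr1}), the smooth function $\kappa$ equals $-\frac12\lambda t^{2j+2}+O(t^{2j+3})$. Inserting this in (\ref{tr2}) and discarding the non-negative middle term,
\begin{equation}\label{key}
\langle\sigma(\gamma',\gamma'),\eta\rangle\leq-\frac{2j+1}2\,\lambda\,t^{2j}+O(t^{2j+1}).
\end{equation}

Suppose $j=0$. Evaluate (\ref{key}) at $t=0$, and sum over an orthonormal basis of $\nu_pN$. We get
\[
|\eta(0)|^2\leq-\frac12\sum_{i>k}|\sigma(e_i,\cdot)|^2 .
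\]
So $\sigma(\nu,\cdot)=0$ for all $\nu\in\nu N$. Then $\lambda\equiv0$, a contradiction.

Suppose $j\geq1$. Then $\rho(0)=0$ for all $(p,\nu)$, so $\eta(0)=0$. For $i\leq k$ we have $Pe_i=Ee_i$, and the Codazzi equation gives
\[
(\nabla_{e_i}B)(e_i)=t\,\frac{d}{dt}\sigma(e_i,e_i)+\sigma(Ee_i,e_i).
\]
By (\ref{ord}), $\frac d{dt}\sigma(e_i,e_i)=O(t^j)$. Also $\frac d{dt}H=B(\gamma')=O(t^{j+1})$. Therefore $\eta=H-\sum_{i\leq k}\sigma(e_i,e_i)$ is $O(t^{j+1})$. The left side of (\ref{key}) is then $O(t^{2j+1})$, and again $\lambda\equiv0$. This contradiction proves $B\equiv0$.

\vspace{0.1cm}
{\em Step 4: if $k=n-1$ and $\phi$ is proper, then $B\equiv0$.} Now $N$ is compact. Passing to a double cover if necessary, we may write $M=N\times\R$ with metric $dt^2+g_t$ and $T=t\partial_t$. From $\triangle(t^2/2)=\tr P=1$ we get $\triangle t=0$. So the volume element of $g_t$ does not depend on $t$, and $\triangle=\partial_t^2+\triangle_{g_t}$.

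Let $c(t)\in\R^m$ be the mean of $\phi(\cdot,t)$ over $N$. Averaging $\triangle\phi=t\phi_t-\phi$ gives $c''=tc'-c$. Then $c'''=tc''$, so $c''=c''(0)e^{t^2/2}$. But $|c'|\leq1$, so $c''=0$. Thus $c(t)=te$ for a fixed vector $e$, and $e$ is the mean of the unit vectors $\phi_t(\cdot,t)$ for every $t$.

Next we bound the diameter of $\phi(N\times\{t\})$. Since $\phi$ is proper and $|H|=\sqrt k$, the monotonicity formula \cite[\S17]{Si83} shows that the preimage of each unit ball centred on $\phi(M)$ has volume at least $\omega_ne^{-\sqrt k}$, where $\omega_n$ is the volume of the unit $n$-ball. We have $|\phi(p,t)|^2=t^2+k$. So, if the centre lies on $\phi(N\times\{t\})$, this preimage is contained in
\[
\big\{(p,t'):\ \big||t'|-|t|\big|<1+\sqrt k\big\},
\]
a set of volume at most $4(1+\sqrt k)\,{\rm Vol}(N)$. The number of disjoint such balls is therefore bounded independently of $t$. As $N$ is connected, the diameter of $\phi(N\times\{t\})$ is at most a constant $d$ independent of $t$.

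It follows that $|te|=|c(t)|\geq|t|-d$ for all $t$, so $|e|\geq1$. A mean of unit vectors has length at least one only if they all coincide. Hence $\phi_t\equiv e$, and so $\sigma(\partial_t,\cdot)=0$ and $B\equiv0$.

\vspace{0.1cm}
{\em Step 5: if $B\equiv0$, then $\phi$ is a cylinder over $N$.} Now $\sigma(\gamma',\cdot)=0$ along every normal geodesic, including at $t=0$. These geodesics are therefore straight lines, and $\phi(\exp_p\xi)=\phi(p)+\xi$ for $\xi\in\nu_pN\subset\R^m$.

Given $X\in T_pN$, extend $\xi$ to a section of $\nu N$ whose normal derivative vanishes at $p$. The derivative of $\phi+\xi$ in the direction $X$ is $X-S_\xi X$. This is non-zero for all $X\neq0$ and all $\xi$, because $\phi\circ\exp$ is an immersion. Rescaling $\xi$, we see that the symmetric operator $S_\xi$ has no non-zero eigenvalue, so it vanishes.

Consequently the Euclidean derivative of any section of $\nu N$ lies in $\nu N$. So $W=\nu_pN\subset\R^m$ does not depend on $p$. Since $T=0$ on $N$, we have $\phi(N)\subset W^\bot$. Finally, $\phi|_N$ has mean curvature vector $H=-\phi$, of squared length $k$. It is therefore minimal in the sphere of radius $\sqrt k$ of $W^\bot$. \qed

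\vspace{0.2cm}

{\em Proof of Corollary \ref{CorH}.}

Parts (i) and (ii) follow from Theorem \ref{ThH}, since a one-dimensional minimal submanifold of a sphere is a great circle. Suppose that $\phi$ is Lagrangian, and let $e\in W$. The constant vector $Je$ is normal to $M$, so $\langle\phi,Je\rangle$ is constant. By (\ref{lap}) this constant is zero. Thus $\phi|_N$ is a spherical Lagrangian self-shrinker in $(W\oplus JW)^\bot\cong\C^k$. For $k=2$, Lemma \ref{sph} shows that its image is the Clifford torus. \qed

\vspace{0.2cm}

{\em Proof of Theorem \ref{ThS}.}

We work at a point where $|\phi|$ is largest. Extrema of $|\phi|$ are a familiar tool in this subject; what matters here is to combine them with the symmetry of $C$. At such a point $T=0$ and $P\leq0$. So
\[
A_H\geq I,\qquad h^2:=|H|^2=\tr A_H=\max|\phi|^2\geq n .
\]
Choose an orthonormal basis with $e_1=V/h$, and write
\[
(A_H)_{11}=1+x_1,\qquad \sum_{j\geq2}(A_H)_{jj}=n-1+x_2 .
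\]
Then $x_1,x_2\geq0$ and $h^2=n+y$, where $y=x_1+x_2$. By (\ref{lag}), $C_{1jl}=(A_H)_{jl}/h$. Each $C_{1jj}$ with $j\geq2$ occurs three times in $|C|^2$. Hence
\begin{equation}\label{top}
h^2|\sigma|^2\geq(1+x_1)^2+\frac{3(n-1+x_2)^2}{n-1}.
\end{equation}
We show that each of the three hypotheses forces $y=0$.

(i) Expanding (\ref{top}),
\[
n^2h^2\Big(|\sigma|^2+\frac{n-2}{n^2}h^2-\frac{4(n-1)}n\Big)\geq n^2x_1^2+4n^2x_2+\frac{3n^2x_2^2}{n-1}+(n-2)y^2 .
\]
The left side is non-positive, so $x_1=x_2=0$.

(ii) Take a unit vector $v$ with $\Ric(v,v)\leq0$. By (\ref{ric}),
\[
|C(v,\cdot,\cdot)|^2\geq C(V,v,v)=\langle A_Hv,v\rangle\geq1 .
\]
Lemma \ref{alg} then gives
\[
n|\sigma|^2\geq2h^2+(n-2)\,C(V,v,v)\geq3n-2+2y .
\]
Since $n|\sigma|^2\leq3n-2$, we get $y=0$.

(iii) Choose $j\geq2$ with $(A_H)_{jj}\geq1+x_2/(n-1)$, and let $v_\pm=(e_1\pm e_j)/\sqrt2$. The mean of the two numbers $C(v_\pm,v_\pm,v_\pm)$ is
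\[
\frac{C_{111}+3C_{1jj}}{2\sqrt2}\geq\frac{\sqrt2\,(1+z)}h,\qquad z=\frac{x_1}4+\frac{3x_2}{4(n-1)} .
\]
By hypothesis this mean is at most $\sqrt{2/n}$, so $(1+z)^2\leq1+y/n$. But $2z\geq y/n$. Hence $z=0$, and so $y=0$.

In all three cases $\max|\phi|^2=n$. By (\ref{lap}), $\triangle f\geq n-|\phi|^2\geq0$ on $M$. So $|\phi|$ is constant and Lemma \ref{sph} applies.

As $|H|^2\equiv n$, both (i) and (ii) give $|\sigma|^2\leq3-2/n$, and hence $C_0\equiv0$. Under (iii), take at any point a unit vector $w\perp V$, and let $v=(V/\sqrt n+w)/\sqrt2$. Then
\[
\sqrt{\frac2n}\ \geq\ C(v,v,v)=\sqrt{\frac2n}+\frac{C_0(w,w,w)}{2\sqrt2}.
\]
Replacing $w$ by $-w$ shows that $C_0\equiv0$ here too. By Lemma \ref{sph}, $\phi$ covers $\A_n$.

It remains to check the last assertion of the theorem. It is obvious for non-positive scalar curvature. If $\Ric\geq0$, then, since $b_1(M)>0$, Bochner's theorem provides a non-zero parallel vector field, and $\Ric$ vanishes on it. \qed

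\vspace{0.2cm}

{\em Proof of Corollary \ref{CorS}.}

The number $t=c_n/2$ satisfies $t^2=(3-2t)(n-1)$ and $0<t<3/2$. Put $\alpha=1+x_1$ and $\zeta=n-1+x_2\geq n-1$, so that $h^2=\alpha+\zeta$. Then
\[
\alpha^2\geq2t\alpha-t^2,\qquad \frac{3\zeta^2}{n-1}\geq6\zeta-3(n-1)\geq2t\zeta+(3-2t)(n-1).
\]
Adding these inequalities and using (\ref{top}), we obtain $|\sigma|^2\geq2t=c_n$ at a farthest point. Moreover,
\[
c_n=3-\frac9{2n+1+2\sqrt{n^2+n-2}}\geq3-\frac9{4n+1}>3-\frac2n-\frac1{4n}.
\]
This expression increases strictly with $n$, and $c_2=2$. So $|\sigma|^2\leq2$ forces $n=2$, and then Theorem \ref{ThS}(i) applies. \qed

\vspace{0.2cm}

{\em Proof of Theorem \ref{ThE}.}

The closure of the subgroup is a torus that preserves $M$, and it contains a circle. After a unitary transformation we are in the situation of section 3. A Lagrangian surface is not contained in the coordinate axes, so there is a profile curve starting at a point with $z_1z_2\neq0$.

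If $a=b=1$, then $|\phi|^2=\mu=2$. If $\varepsilon^2=1$, then $s\equiv0$ along the curve, so $|\phi|^2=2$ on an open set, and hence on $M$ by analyticity. In both cases Lemma \ref{sph} shows that $M$ is the Clifford torus. We now assume $(a,b)\neq(1,1)$ and exclude the other values of $\varepsilon$.

{\em Case $0<\varepsilon^2<1$.} The part of $M$ where $z_1z_2\neq0$ projects to a properly embedded curve in the cylinder $\mathcal I\times\R/2\pi\Z$. The profile curve stays in a compact part of this cylinder, so it runs over a simple closed component. Along it $\vartheta$ is strictly monotone, so this component winds exactly once around the cylinder. Then $s$ is $2\pi$-periodic in $\vartheta$, and $2\pi/\Theta$ is a positive integer. This contradicts Proposition \ref{period}.

{\em Case $\varepsilon=0$, $b\leq0$.} By (\ref{ode2}), $s''=-2(|b||z_2|^2+a|z_1|^2)<0$. Follow the curve in a direction in which $s$ does not increase initially. Then $|z_1|$ and $|z_2|$ do not decrease, so $K$ stays away from zero, and $s\rightarrow-\infty$. This contradicts the compactness of $M$.

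{\em Case $\varepsilon=0$, $b>0$.} Here $a>b$, and $\chi$ is constant. After a diagonal unitary transformation the initial point is real and $e^{i\chi}=\pm1$. The solution of (\ref{ode}) is then a real ellipse, so $M$ contains the Lee--Wang surface
\[
(t,\tau)\mapsto\sqrt{a+b}\,\Big(\frac{\cos t}{\sqrt a}\,e^{ia\tau},\ \frac{\sin t}{\sqrt b}\,e^{ib\tau}\Big).
\]
The parameters $(0,0)$ and $(\pi,\pi/a)$ give the same point, with tangent planes $i\R\times\R$ and $i\R\times e^{i\pi b/a}\R$. These planes differ because $0<b<a$. So $M$ is not embedded, a contradiction. \qed

\begin{thebibliography}{LMY26}

\bibitem[AL86]{AL86} U.~Abresch and J.~Langer, {\em The normalized curve shortening flow and homothetic solutions}, J. Differential Geom. {\bf 23} (1986), 175--196.

\bibitem[An06]{An06} H.~Anciaux, {\em Construction of Lagrangian self-similar solutions to the mean curvature flow in $\C^n$}, Geom. Dedicata {\bf 120} (2006), 37--48.

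\bibitem[CL10]{CL10} I.~Castro and A.~M.~Lerma, {\em Hamiltonian stationary self-similar solutions for Lagrangian mean curvature flow in the complex Euclidean plane}, Proc. Amer. Math. Soc. {\bf 138} (2010), 1821--1832.

\bibitem[CL14]{CL14} I.~Castro and A.~M.~Lerma, {\em The Clifford torus as a self-shrinker for the Lagrangian mean curvature flow}, Int. Math. Res. Not. (2014), 1515--1527; arXiv:1202.2555.

\bibitem[Ch26]{Ch26} J.~Chen, {\em A family of shrinking tori of Lagrangian mean curvature flow}, arXiv:2612.10201.

\bibitem[CHW18]{CHW18} Q.-M.~Cheng, H.~Hori and G.~Wei, {\em Complete Lagrangian self-shrinkers in $\R^4$}, arXiv:1802.02396.

\bibitem[FG16]{FG16} M.~Fern\'andez-L\'opez and E.~Garc\'{\i}a-R\'{\i}o, {\em On gradient Ricci solitons with constant scalar curvature}, Proc. Amer. Math. Soc. {\bf 144} (2016), 369--378.

\bibitem[Hu90]{Hu90} G.~Huisken, {\em Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. {\bf 31} (1990), 285--299.

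\bibitem[JLT10]{JLT10} D.~Joyce, Y.-I.~Lee and M.-P.~Tsui, {\em Self-similar solutions and translating solitons for Lagrangian mean curvature flow}, J. Differential Geom. {\bf 84} (2010), 127--161.

\bibitem[KMS93]{KMS93} I.~Kol\'a\v{r}, P.~W.~Michor and J.~Slov\'ak, {\em Natural operations in differential geometry}, Springer, 1993.

\bibitem[Le20]{Le20} J.~Lee, {\em Closed Lagrangian self-shrinkers in $\R^4$ symmetric with respect to a hyperplane}, arXiv:2007.06839.

\bibitem[LW10]{LW10} Y.-I.~Lee and M.-T.~Wang, {\em Hamiltonian stationary cones and self-similar solutions in higher dimension}, Trans. Amer. Math. Soc. {\bf 362} (2010), 1491--1503.

\bibitem[LiWa17]{LiWa17} H.~Li and X.~Wang, {\em New characterizations of the Clifford torus as a Lagrangian self-shrinker}, J. Geom. Anal. {\bf 27} (2017), 1393--1412; arXiv:1505.05593.

\bibitem[LWW24]{LWW24} Z.~Li, R.~Wang and G.~Wei, {\em The rigidity theorem for complete Lagrangian self-shrinkers}, arXiv:2412.01162.

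\bibitem[LWX26]{LWX26} Z.~Li, G.~Wei and C.~Xing, {\em Rigidity theorems of complete self-shrinkers in the Euclidean space}, arXiv:2610.29842.

\bibitem[LMY26]{LMY26} Y.~Luo, H.~Ma and J.~Yin, {\em Uniqueness of embedded minimal Lagrangian tori in $\C P^2$}, arXiv:2609.18749.

\bibitem[Si83]{Si83} L.~Simon, {\em Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. {\bf 3}, 1983.

\bibitem[Sm05]{Sm05} K.~Smoczyk, {\em Self-shrinkers of the mean curvature flow in arbitrary codimension}, Int. Math. Res. Not. (2005), 2983--3004.

\bibitem[Wa87]{Wa87} Q.-M.~Wang, {\em Isoparametric functions on Riemannian manifolds. I}, Math. Ann. {\bf 277} (1987), 639--646.

\end{thebibliography}

\end{document}
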